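# The Clauset–Shalizi–Newman power-law fit: universal consistency, limit law and exact worst-case rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The estimator of Clauset, Shalizi and Newman (PLFit) is the standard way to fit a power law. We prove that it is consistent for every regularly varying law, including integer-valued laws, in both its continuous and discrete versions. Under second-order regular variation we find the size of the selected threshold and the limit law of the estimator. This requires a uniqueness property conjectured by Drees, Janßen, Resnick and Wang, which we prove. The limit law extends to the discrete fit of preferential attachment degrees. Finally, the worst-case rate of PLFit over the standard second-order class is exactly $n^{-\rho^2/((1+\rho)(1+2\rho))}$, polynomially slower than the minimax rate $n^{-\rho/(1+2\rho)}$.

## 1. Introduction

### 1.1 The estimator

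For data $X_1,\dots,X_n\ge1$, let $N(x)=\#\{i:X_i\ge x\}$. PLFit [CSN] has two versions. For $a>0$ and real $x\ge1$, put
$$Q_a(x)=x^{-a}\quad\text{(Pareto fit)},\qquad Q_a(x)=a\sum_{j\in\mathbb N,\ j\ge x}j^{-1-a}\quad\text{(zeta fit, for integer data)}.$$
The model tail above a threshold $u$ is $G_{a,u}(x)=Q_a(x)/Q_a(u)$.

A *candidate* threshold is any observed value other than the largest. For a candidate $u$, let $\hat\alpha(u)$ be the maximum likelihood estimate of $a$ from the observations $\ge u$, and let
$$D(u)=\sup_{x\ge u}\Big|\frac{N(x)}{N(u)}-G_{\hat\alpha(u),u}(x)\Big|.$$
PLFit selects a candidate $\hat u$ minimising $D$ and returns $\hat\alpha=\hat\alpha(\hat u)$.

### 1.2 Previous results

* Bhattacharya, Chen, van der Hofstad and Zwart [BCHZ] proved consistency of the Pareto fit for i.i.d. regularly varying data whose distribution and quantile functions are continuous. They note that their method does not apply to integer data. They also leave open the growth of the selected rank, the bias and confidence intervals under a second-order condition.
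* Drees, Janßen, Resnick and Wang [DJRW] found the limit law for exactly Pareto data, *assuming* that a certain limit process has a unique minimiser (their Corollary 2.2 and Remark 2.3). They discuss the second-order setting in a remark.
* Wang [W1] proved asymptotic normality of the Hill estimator for preferential attachment. Wang [W2] then obtained a functional limit theorem for the degree counts, and the limit law of a rank-based Pareto fit, for preferential attachment and for Norros–Reittu graphs with Pareto weights. This includes uniqueness of the minimiser of the lattice criterion arising there. Those selection theorems concern two models with corrections of order $1/x$. They do not cover the zeta fit, which is the version used in [BC].

### 1.3 New results

Write $\bar F(x)=P(X\ge x)$.

**Theorem 1 (consistency).** Let the $X_i$ be i.i.d., with $\bar F$ regularly varying of index $-\alpha<0$. Then $\hat\alpha\to\alpha$ in probability for the Pareto fit. If the data are integers, the same holds for the zeta fit.

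For a function $w$ on $(0,\infty)$, $t>0$ and $0<s\le1$, define
$$A_t(w)=\frac1t\Big(\int_0^tw(r)\frac{dr}r-w(t)\Big),\qquad Z_tw(s)=\frac{w(st)-sw(t)}t+A_t(w)\,s\log s,$$
and $M_t(w)=\sup_s|Z_tw(s)|$. Let $\mathbb B_L$ be the separable Banach space of continuous $w$ on $(0,L]$ with $w(0+)=0$ and
$$\|w\|_L=\sup_{(0,L]}|w|+\int_0^L|w(t)|\frac{dt}t<\infty .$$
Every continuous linear functional on $\mathbb B_L$ is integration against a measure $\nu$ on $(0,L]$, the sum of a finite measure and a bounded function times $dt/t$.

Call a centred Gaussian process *nondegenerate* if, for every $L$, it lies in $\mathbb B_L$ and every nonzero continuous linear functional has positive variance. Brownian motion is nondegenerate, since that variance is $\int_0^L\nu([r,L])^2dr$.

**Theorem 2 (uniqueness).** Let $Y=W+d$, where $W$ is nondegenerate and $d$ is deterministic and lies in every $\mathbb B_L$. Let $I\subset(0,\infty)$ be an interval. Almost surely, $M_t(Y)>0$ for all $t$, and $t\mapsto M_t(Y)$ has at most one minimiser in $I$.

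Brownian motion with $d=0$ and $I=(0,1]$ gives the uniqueness assumed in [DJRW].

Our second-order condition is
$$\bar F(x)=c\,Q_\alpha(x)(1+\varphi(x)),\tag{SO}$$
where $c>0$, $\varphi$ has eventually constant sign $\pm$, and $|\varphi|$ is regularly varying of index $-\beta<0$. Put $\rho=\beta/\alpha$ and $k(x)=cnx^{-\alpha}$. Choose $u_n\to\infty$ with $k(u_n)\varphi(u_n)^2\to1$, and set $k_n=k(u_n)=n^{2\rho/(1+2\rho)+o(1)}$.

**Theorem 3 (limit law).** Let the $X_i$ be i.i.d. and satisfy (SO), for either fit. Let $Y(t)=W(t)\pm t^{1+\rho}$, with $W$ a Brownian motion. Almost surely $M_t(Y)$ has a unique minimiser $T\in(0,\infty)$, and
$$\Big(\frac{N(\hat u)}{k_n},\ \sqrt{k_n}(\hat\alpha-\alpha),\ \sqrt{k_n}D(\hat u)\Big)\Rightarrow\big(T,\ -\alpha A_T(Y),\ M_T(Y)\big).\tag{1}$$
The variable $A_T(Y)$ has a density, so the rate $k_n^{-1/2}$ is exact.

In particular, $\sqrt{N(\hat u)}\,|\hat\alpha-\alpha|/\hat\alpha$ has a continuous limit law depending only on $\rho$. This gives asymptotically exact confidence intervals when $\rho$ is known.

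For fixed $\alpha,\beta,K>0$, let $\mathcal H$ be the class of laws on $[1,\infty)$ such that, for some $c>0$,
$$|\log(x^\alpha\bar F(x)/c)|\le Kx^{-\beta}\qquad\text{for all }x\ge1.$$
With $\alpha$ unknown, the minimax rate over such classes is $n^{-\rho/(1+2\rho)}$ [HW, CK]. Theorem 3 gives this exponent at each fixed law satisfying (SO). Uniformly over the class, PLFit does much worse.

**Theorem 4 (worst case).** Consider the Pareto fit and let $\tau_n=n^{-\rho^2/((1+\rho)(1+2\rho))}$.

1. For i.i.d. samples of size $n$ from any sequence $F_n\in\mathcal H$, we have $\hat\alpha-\alpha=O_P(\tau_n)$.
2. For each $\varepsilon>0$ there are $c_0>0$ and $F_n\in\mathcal H$ with $\liminf_nP(\hat\alpha-\alpha\ge c_0\tau_n)\ge1-\varepsilon$.

For $\rho=1$ the worst-case rate is thus $n^{-1/6}$ rather than $n^{-1/3}$.

For the last result, fix an integer $m\ge1$ and $\delta>-m$. Start with two vertices joined by $m$ edges. Each later vertex sends $m$ edges, one at a time, to older vertices, with probabilities proportional to current degree plus $\delta$. Let $X_1,\dots,X_n$ be the degrees at time $n$. Their limiting tail is
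$$\bar F(x)=\prod_{d=m}^{x-1}\frac{d+\delta}{d+\delta+\alpha}\quad(x=m,m+1,\dots),\qquad\alpha=2+\delta/m.\tag{2}$$

**Theorem 5 (networks).** For the zeta fit of these degrees, the conclusions of Theorem 3 hold with $W$ the Gaussian process of covariance (10) below. The exact rate is $n^{-1/(\alpha+2)}$, except at $\delta=-2m/(2m+1)$, where it is $n^{-2/(\alpha+4)}$.

### 1.4 The idea

Bertail, Clémençon and Fernández [BCF], following Carpentier and Kim [CK], estimate a tail index by the log-ratio of counts at geometrically separated thresholds. This uses no order statistics, so ties cause no difficulty.

We use that estimator to analyse PLFit. If $D(u)$ is small, then $\hat\alpha(u)$ is close to a log-ratio estimator, which gives consistency. Moreover, *two adjacent* log-ratio estimators must then nearly agree. At low thresholds bias prevents this, and at high thresholds noise does. This locates $\hat u$.

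Below, "whp" means with probability tending to one, and $C,c',\kappa$ are positive constants that may change. We use standard facts on regular variation [BGT], including Potter's bounds: for each $\varepsilon>0$,
$$C^{-1}\lambda^{-\alpha-\varepsilon}\le\bar F(\lambda u)/\bar F(u)\le C\lambda^{-\alpha+\varepsilon}\qquad(u,\lambda\ge1).\tag{3}$$

## 2. Consistency

Write $\log Q_a(x)=-a\log x+e(a,x)$. Uniformly for $a$ in compact subsets of $(0,\infty)$ and $x\geq1$,
$$e,\ \partial_ae,\ \partial_a^2e=O(1/x).\tag{4}$$
For the Pareto fit $e=0$. For the zeta fit, comparison of the sum with an integral gives $x^aQ_a(x)=1+O(1/x)$ locally uniformly in $\operatorname{Re}a>0$. Cauchy's estimates then give (4).

In both versions the likelihood equation equates the empirical and model means of $\log(X/u)$:
$$\int_u^\infty\frac{N(x)}{N(u)}\frac{dx}x=H_u(\hat\alpha(u)),\qquad H_u(a):=\int_u^\infty G_{a,u}(x)\frac{dx}x=\frac1a-\partial_ae(a,u).\tag{5}$$
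By the monotone likelihood ratio property, $G_{a,u}(x)$ decreases in $a$. The function $H_u$ decreases strictly from $\infty$ to $0$.

**Lemma 1.** Every candidate satisfies $D(u)\ge1/(4N(u)^2)$.

*Proof.* Let $j=N(u)$, let $G=G_{\hat\alpha(u),u}$, and let $x$ be the largest observation. The empirical tail drops from at least $1/j$ to $0$ just after $x$. For the Pareto fit this gives $D(u)\ge1/(2j)$.

For the zeta fit, suppose $D(u)<1/(2j)$, so that $G(x)\ge1/(2j)$. On the integers, $Q_a(x)=a\sum_{i\ge0}(x+i)^{-1-a}$ is a sum of log-convex functions and hence log-convex. Since $x-1\ge u$,
$$D(u)\ge G(x+1)\ge G(x)^2/G(x-1)\ge1/(4j^2).\qquad\square$$

Put $\mu(x)=n\bar F(x)$. The next lemma does not need independence. It also allows $F$ to depend on $n$, provided (3) holds uniformly.

**Lemma 2.** Suppose that $K_n\to\infty$, $K_n=o(n)$, and, in probability,
$$\sup_{x:\,\mu(x)\ge K_n}|N(x)/\mu(x)-1|\to0,\qquad K_n^2D(\hat u)\to0 .$$
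Then $\hat\alpha\to\alpha$ in probability.

*Proof.* By Lemma 1, $N(\hat u)/K_n\to\infty$ in probability. Fix $B\ge1$ and let $x_n=\sup\{x:\mu(x)\ge BK_n\}$. Left continuity and (3) give $BK_n\le\mu(x_n)\le CBK_n$. So whp $N(x_n)<N(\hat u)$, and then $\mu(\hat u)\ge BK_n$.

As $B$ is arbitrary, (3) shows that $\mu(\lambda\hat u)\ge K_n$ whp for each fixed $\lambda>1$. Therefore
$$G_{\hat\alpha,\hat u}(\lambda\hat u)=\frac{N(\lambda\hat u)}{N(\hat u)}+o_P(1)=\frac{\bar F(\lambda\hat u)}{\bar F(\hat u)}+o_P(1).$$
If $\hat\alpha\ge\alpha+2\varepsilon$, monotonicity in $a$ and (4) bound the left side by $C\lambda^{-\alpha-2\varepsilon}$. The last ratio is at least $C^{-1}\lambda^{-\alpha-\varepsilon}$. For large fixed $\lambda$ these bounds leave a positive gap, so $P(\hat\alpha\ge\alpha+2\varepsilon)\to0$. The event $\hat\alpha\le\alpha-2\varepsilon$ is symmetric. $\square$

**Proof of Theorem 1.** For i.i.d. data, $N(x)/\mu(x)$ is a martingale in $x$. Doob's inequality gives
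$$\mathbb E\sup_{x:\,\mu(x)\ge B}|N(x)/\mu(x)-1|^2\le4/B.\tag{6}$$
It therefore suffices to find a candidate $U$ with $D(U)\to0$ in probability. Lemma 2 then applies with $K_n\to\infty$ slowly enough.

Take $x_n\to\infty$ with $\mu(x_n)\to\infty$, and let $U$ be the least observation $\ge x_n$. All the following limits are in probability. For each $\lambda\ge1$ we have $N(\lambda x_n)/\mu(x_n)\to\lambda^{-\alpha}$. Hence $U$ is whp a candidate and $U/x_n\to1$. By monotonicity, $N(\lambda U)/N(U)\to\lambda^{-\alpha}$ uniformly in $\lambda\ge1$.

By (3), $\mathbb E\int_{\Lambda x_n}^\infty N(x)\,dx/x\le C\mu(x_n)\Lambda^{-\alpha/2}$ for $\Lambda\geq 1$. So the left side of (5) at $u=U$ tends to $1/\alpha$. By (4) and the monotonicity of $H_U$, we get $\hat\alpha(U)\to\alpha$, and then $D(U)\to0$. $\square$

## 3. Proof of Theorem 2

We use Phelps's theorem [P]: *a real Lipschitz function on a separable Banach space is Gâteaux differentiable almost everywhere for every nondegenerate Gaussian measure, centred or not.* Deducing uniqueness of an optimiser from differentiability of the optimal value is a classical device. Here the task is to show that $M_{t_1}$ and $M_{t_2}$ have no common subgradient. (I have not consulted the supplement containing the proofs of [W2], and claim no priority over its techniques.)

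If $M_t(Y)=0$ for some $t$, then on some interval $(0,t']$ with rational $t'$, the function $Y(r)$ is a linear combination of $r$ and $r\log r$. By nondegeneracy this has probability zero.

By countable exhaustion we may assume that $I\subset(0,L]$ is compact. Then $\mathcal M(w)=\min_{t\in I}M_t(w)$ is Lipschitz on $\mathbb B_L$. It suffices to prove uniqueness at each $w$ where $\mathcal M(w)>0$ and $\mathcal M$ has a Gâteaux derivative $\mathcal L$.

Let $t$ be a minimiser. Put $z=Z_tw$ and $\mathcal K=\{s:|z(s)|=\|z\|_\infty\}$. Since $z(0+)=z(1)=0$, the set $\mathcal K$ is a compact subset of $(0,1)$. We have $\mathcal M\le M_t$, with equality at $w$. Taking one-sided derivatives gives, for all $h\in\mathbb B_L$,
$$\mathcal L(h)\le\max_{s\in\mathcal K}\ \operatorname{sgn}(z(s))\,Z_th(s).$$
In particular $\mathcal L(h)$ depends only on $Z_th|_{\mathcal K}$.

A linear functional on $C(\mathcal K)$ dominated by the maximum is a probability measure. So the Hahn–Banach theorem gives a signed measure $\nu$ on $\mathcal K$, of total variation exactly one, with $\mathcal L(h)=\int Z_th\,d\nu$. By the definition of $Z_t$, the measure on $(0,L]$ representing $\mathcal L$ is
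$$\frac1t\Big(\nu^{(t)}+p\,\mathbf 1_{(0,t)}(r)\frac{dr}r-q\,\delta_t\Big).\tag{7}$$
Here $p,q$ are real numbers and $\nu^{(t)}$ is the image of $\nu$ under $s\mapsto st$. It has total variation one and compact support in $(0,t)$.

Suppose $t_1<t_2$ are both minimisers. Then their measures (7) coincide. The first vanishes near $t_2$, so $p_2=q_2=0$. The second therefore vanishes near $0$, so $p_1=0$. Comparing total variations gives
$$(1+|q_1|)/t_1=1/t_2,$$
which is impossible. $\square$

## 4. The limit law

### 4.1 Setting

We use assumptions that also serve for Theorems 4 and 5. The law $F$ may depend on $n$.

**(B)** We have $\bar F=cQ_\alpha(1+\varphi)$, with $c$ bounded away from $0$ and $\infty$. Both $u_n$ and $k_n=k(u_n)$ grow at least like a power of $n$. For every $L$, $\sup_{x\ge u_n/L}|\varphi(x)|=O(k_n^{-1/2})$.

**(P)** We have $\tilde N(x):=N(x)-\mu(x)=\sum_{i\le n}\ell_i(x)+R(x)$, where the $\ell_i$ are independent centred processes, and:

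* **(P1)** $\sum_i\mathbb E|\ell_i(x)|^p\le Ck(x)$ for $p=2,3$.
* **(P2)** Whenever $v\to\infty$ and $k(v)\to\infty$, the process $k(v)^{-1/2}\sum_i\ell_i(vt^{-1/\alpha})$ converges weakly, in the supremum norm on each $(0,L]$, to a nondegenerate Gaussian process $W$. The covariances converge too.
* **(P3)** For some $C_0>1/\alpha$, whp $\max_i X_i<n^{C_0}$. For each $\varepsilon>0$, whp
$$|R(x)|\le n^\varepsilon\big(1+k(x)^{1/4}+k(x)^{1/2}x^{-1/4}\big)\quad\text{for all }1\le x\le n^{C_0}.$$

Condition (SO) implies (B). For i.i.d. data satisfying (SO), or drawn from $F_n\in\mathcal H$, (P) holds with $\ell_i(x)=\mathbf 1\{X_i\ge x\}-\bar F(x)$ and $R=0$. Indeed, after the quantile transform, (P2) is the classical convergence of the uniform tail empirical process to Brownian motion.

Put $t(x)=(x/u_n)^{-\alpha}$, and define $y_n$ by $N(x)=cnQ_\alpha(x)+\sqrt{k_n}\,y_n(t(x))$.

### 4.2 Thresholds of order $u_n$

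**Lemma 3.** Assume (B) and (P). Uniformly over candidates with $t=t(u)\in[1/L,L]$,
$$\sqrt{k_n}(\hat\alpha(u)-\alpha)=-\alpha A_t(y_n)+o_P(1),\qquad\sqrt{k_n}D(u)=M_t(y_n)+o_P(1).$$
Moreover, $D(\hat u)=O_P(k_n^{-1/2})$. Under (SO), $(A_t(y_n),M_t(y_n))\Rightarrow(A_t(Y),M_t(Y))$ locally uniformly in $t\in(0,\infty)$, where $Y(t)=W(t)\pm t^{1+\rho}$.

*Proof.* We have $y_n(t(x))=k_n^{-1/2}\big(\tilde N(x)+cnQ_\alpha(x)\varphi(x)\big)$.

By (P3), both $R$ and the range $x>n^{C_0}$ contribute $o_P(1)$ to $\|y_n\|_L$. By (P1), the $\ell_i$ contribute at most $C\sqrt\eta$ in mean to $\int_0^\eta|y_n|\,dt/t$. The term containing $\varphi$ is $O(t)$ on $(0,L]$, and under (SO) it tends uniformly to $\pm t^{1+\rho}$. With (P2), this gives $\|y_n\|_L=O_P(1)$. It also gives the last assertion: truncate the integrals at $\eta$, apply the continuous mapping theorem, and let $\eta\to0$.

With $s=(x/u)^{-\alpha}$, we have exactly
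$$\sqrt{k_n}\Big(\frac{N(x)}{N(u)}-G_{\alpha,u}(x)\Big)=\frac{k_n}{N(u)}\big(y_n(st)-G_{\alpha,u}(x)y_n(t)\big).$$
Here $N(u)/k_n=t+o_P(1)$ and $G_{\alpha,u}(x)=s(1+O(1/u))$. So the right side is $(y_n(st)-sy_n(t))/t+o_P(1)$, both uniformly and in $L^1(dx/x)$.

Integrating and using (5) gives
$$\sqrt{k_n}\big(H_u(\hat\alpha(u))-H_u(\alpha)\big)=A_t(y_n)/\alpha+o_P(1).$$
Since $H_u$ is monotone and $H_u'(a)=-a^{-2}+O(1/u)$, the expansion of $\hat\alpha(u)$ follows. Then (4) gives
$$\sqrt{k_n}\big(G_{\hat\alpha(u),u}(x)-G_{\alpha,u}(x)\big)=-A_t(y_n)\,s\log s+o_P(1)$$
uniformly in $x\ge u$. This proves the expansion of $D(u)$.

Finally, $N(u_nt^{-1/\alpha})/k_n\to t$ in probability. So every fixed open interval of $t$-values contains a candidate whp, and $D(\hat u)=O_P(k_n^{-1/2})$. $\square$

### 4.3 Excluding all other thresholds

Define the centred log-ratio statistic
$$b(v)=\log\frac{N(v)}{N(2v)}-\log\frac{Q_\alpha(v)}{Q_\alpha(2v)}.$$
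Fix $\Lambda>1$. Suppose that $u\le v\le\Lambda u$, that $a=\hat\alpha(u)\in[\alpha/2,2\alpha]$, and that $D(u)$ is small. Since $G_{a,u}(4v)$ is bounded below,
$$\log(N(x)/N(u))=\log G_{a,u}(x)+O(D(u))\qquad\text{for }x=v,2v,4v.$$
By (4), each of $b(v)$ and $b(2v)$ therefore equals
$$(a-\alpha)(\log2+O(1/v))+O(D(u)).\tag{8}$$
For $v$ above a constant, this gives $|a-\alpha|\le C(|b(v)|+D(u))$, and hence
$$|b(v)-b(2v)|\le C\big(D(u)+|b(v)|/v\big).\tag{9}$$

**Lemma 4.** Assume (B), (P) and $\hat\alpha\to\alpha$ in probability. Then $\hat u/u_n=O_P(1)$. Under (SO), also $u_n/\hat u=O_P(1)$.

*Proof.* By Lemma 3 we may work on the event where $D(\hat u)\le Bk_n^{-1/2}$ and $\hat\alpha\in[\alpha/2,2\alpha]$, with $B$ large and fixed.

*High thresholds.* Lemma 1 gives $N(\hat u)\ge c'k_n^{1/4}$. Define $x_*$ by $k(x_*)=k_n^{1/5}$. Whp $N(x_*)\le2k_n^{1/5}$, so $\hat u<x_*$.

Consider the $O(\log n)$ points $v=2^ju_n\le2x_*$ with $j\ge0$. At these points both $v$ and $k(v)$ exceed a fixed power of $n$. Fix a small $\varepsilon>0$. By (P1), Chebyshev's inequality and (P3), whp $|\tilde N(x)|\le n^\varepsilon\sqrt{k(x)}$ at $x=v,2v,4v$ for all such $v$. Expanding the logarithms gives $\sqrt{k(v)}\,|b(v)|\le Cn^\varepsilon$ and
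$$\sqrt{k(v)}\,\big(b(v)-b(2v)\big)=\Delta_v+c_v+O(n^{-\kappa}).$$
Here $c_v$ is deterministic and
$$\Delta_v=\sqrt{k(v)}\sum_i\Big(\frac{\ell_i(v)}{\mu(v)}-\frac{2\ell_i(2v)}{\mu(2v)}+\frac{\ell_i(4v)}{\mu(4v)}\Big).$$
If $\hat u\in(v/2,v]$, then (9) forces
$$|\Delta_v+c_v|\le C(B2^{-j\alpha/2}+n^{-\kappa}).$$

By (P2), $\operatorname{Var}\Delta_v$ converges, uniformly over these $v$, to the variance of $W(1)-2^{1+\alpha}W(2^{-\alpha})+4^\alpha W(4^{-\alpha})$. This is positive by nondegeneracy. By (P1), the third absolute moments of the summands add up to $O(k(v)^{-1/2})$. The Berry–Esseen theorem thus bounds the probability of the last display by $C(B2^{-j\alpha/2}+n^{-\kappa})$.

Summing over $j>J$, the event $\hat u>2^Ju_n$ contributes probability at most $CB2^{-J\alpha/2}+o(1)$. This proves the first claim.

*Low thresholds.* Assume (SO). Fix a small $\theta>0$ and a large $v_0$. For $v=2^{-j}u_n\ge v_0$ with $j\geq0$, Potter's bounds for $|\varphi|$ give
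$$|\varphi(v)|\ge c'2^{j\beta/2}k_n^{-1/2},\qquad\sqrt{k(v)}\,|\varphi(v)|\ge c'2^{j\alpha/2}.$$
By (P3), whp, at all these points,
$$\frac{|R(v)|}{k(v)|\varphi(v)|}\le Cn^\varepsilon\big(k_n^{-1/4}+u_n^{-\min(1/4,\alpha/2)}\big)\to0 .$$
By (P1) and Chebyshev's inequality, outside an event of probability $C\theta^{-2}2^{-J\alpha}+o(1)$, we therefore have $|\tilde N(v)|\le\theta k(v)|\varphi(v)|$ for all $j\ge J-2$.

Now $\varphi(v)-2\varphi(2v)+\varphi(4v)\sim(1-2^{-\beta})^2\varphi(v)$. So for $j\ge J$,
$$|b(v)|\le C|\varphi(v)|,\qquad|b(v)-b(2v)|\ge\tfrac12(1-2^{-\beta})^2|\varphi(v)|.$$
If $\hat u\in(v/2,v]$, then (9) yields $|\varphi(v)|\le CBk_n^{-1/2}$, because $v_0$ is large. This is false when $J$ is large. The range $v_0\le\hat u\le2^{-J}u_n$ is thus excluded.

*Bounded thresholds.* On $\{\hat u<v_0\}$, apply (8) with $v=\Lambda=v_0$. By consistency, $b(v_0)-b(2v_0)=o_P(1)$ on this event. But $N(x)/\mu(x)\to1$ for fixed $x$. So $b(v_0)-b(2v_0)$ converges in probability to a constant, which is nonzero for large $v_0$. Hence $P(\hat u<v_0)\to0$. $\square$

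### 4.4 Proof of Theorem 3

By Theorem 1 and Lemma 4, $t(\hat u)$ is tight in $(0,\infty)$. By Lemma 3, every subsequence has a further subsequence along which
$$\big(t(\hat u),A_\cdot(y_n),M_\cdot(y_n)\big)\Rightarrow\big(T',A_\cdot(Y),M_\cdot(Y)\big).$$
Candidates are asymptotically dense and $\hat u$ minimises $D$. So $M_{T'}(Y)\le M_t(Y)$ almost surely for every rational $t$, and then for all $t$ by continuity. Thus a global minimiser exists. By Theorem 2 it is unique, so $T'=T$. Lemma 3 now gives (1).

For the density, let $h_0(t)=t\log t+c_1t$, with any constant $c_1$. Direct calculation gives $Z_th_0=0$ and $A_t(h_0)=-1$. On $(0,L]$, $h_0$ belongs to the Cameron–Martin space of $W$. Hence $Y=Y'+\xi h_0$ there, with $\xi$ a nondegenerate normal variable independent of $Y'$.

The minimiser $T_L$ over $[1/L,L]$ depends only on $Y'$. So $A_{T_L}(Y)=A_{T_L}(Y')-\xi$ has a density. Since $P(T=T_L)\to1$ as $L\to\infty$, so does $A_T(Y)$. The same argument applies to $\sqrt T A_T(Y)$. $\square$

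This proof used only (SO), (P), consistency, and the Cameron–Martin property of some $h_0$.

## 5. Proof of Theorem 4

Replacing $X$ by $X^\alpha$, we may assume $\alpha=1$ and $\beta=\rho$. Put
$$u_n=n^{1/(1+2\rho)},\qquad d_n=u_n^{-\rho},\qquad z_n=d_n^{-1/(1+\rho)}.$$
Then $\tau_n=z_n^{-\rho}=d_nz_n$, $z_n=o(u_n)$, and $n^{-1/2}\ll d_n\ll\tau_n$.

**Upper bound.** In $\mathcal H$ we have $|\log c|\le K$, and (3), (B) and (P) hold uniformly, with $k_n\asymp d_n^{-2}$. Lemma 3 gives $D(\hat u)=O_P(d_n)$. Lemma 2 and (6) then give consistency, and Lemma 4 gives $\hat u=O_P(u_n)$. Using (6) again, for large $B$ the following hold with probability close to one:
$$D(\hat u)\le Bd_n,\qquad\hat u\le Bu_n,\qquad\sup_{x\le2Bu_n}|N(x)/\mu(x)-1|\le B^2d_n.$$
Let $v=\max(\hat u,z_n)$. Then $N(2v)/N(\hat u)\ge c'/z_n$. At $x=v$ and $x=2v$, the relative error of the fitted tail is therefore $O(d_nz_n)=O(\tau_n)$. Hence
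$$\hat\alpha\log2=\log\frac{N(v)}{N(2v)}+O(\tau_n)=\log2+O(v^{-\rho}+d_n+\tau_n)=\log2+O(\tau_n).$$

**Lower bound.** Put $\theta=K\rho$. For $z\ge1$ define
$$-\log\bar F_z(x)=\int_1^x\big(1+\theta\max(y,z)^{-\rho}\big)\frac{dy}y .$$
Every $F_z$ lies in $\mathcal H$, and $F_1$ satisfies (SO). Below $z$, the law $F_z$ is exactly Pareto with the wrong exponent $a=1+\theta z^{-\rho}$. We sample from $F_z$ with $z=\Lambda z_n$, where $\Lambda$ is a large constant.

*Thresholds $u\ge z$.* For $x\ge z$ we have $\bar F_z(x)=\lambda\bar F_1(x)$, with $1\le\lambda\le e^K$. Put $p=\bar F_1(z)$, which tends to zero. By Poisson approximation, $\mathrm{Bin}(n,\lambda p)$ and $\mathrm{Bin}(\lfloor\lambda n\rfloor,p)$ are within $O(p)$ in total variation. So the observations $\ge z$ can be coupled to agree whp with those in an $F_1$-sample of size $\lfloor\lambda n\rfloor$.

Apply Theorem 3 to that sample. Since $M_T(Y)>0$, there is $c_2>0$, independent of $\Lambda$, such that
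$$\liminf_nP\Big(\min_{u\ge z}D(u)\ge c_2d_n\Big)\ge1-\varepsilon .$$

*The lowest threshold.* We have
$$|\bar F_z(x)-x^{-a}|\le\theta z^{-\rho}x^{-1}\log_+(x/z).$$
This is at most $\theta z^{-1-\rho}$, both in supremum norm and in $L^1(dx/x)$. In both norms, $N/n-\bar F_z=O_P(n^{-1/2})$. The least observation is $U=1+O_P(1/n)$. By (5), both $|\hat\alpha(U)-a|$ and $D(U)$ are at most
$$Cz^{-1-\rho}+O_P(n^{-1/2})=\big(C\Lambda^{-1-\rho}+o_P(1)\big)d_n .$$

Choose $\Lambda$ with $C\Lambda^{-1-\rho}<c_2/2$. With asymptotic probability at least $1-\varepsilon$, we then have $\hat u<z$ and $D(\hat u)\le c_2d_n$. On that event, (6) gives
$$\hat\alpha\log2=\log\frac{\bar F_z(\hat u)}{\bar F_z(2\hat u)}+O_P(d_n)\ge\big(1+\theta(2\Lambda)^{-\rho}\tau_n\big)\log2+o_P(\tau_n).\qquad\square$$

## 6. Preferential attachment

Let $\gamma=m+\delta$. Let $\sigma$ have the Gamma$(\gamma,1)$ law, with density $g$ and tail $S$. Then (2) equals $c\,\Gamma(x+\delta)/\Gamma(x+\delta+\alpha)$, with $c=\mathbb E\sigma^\alpha$. Define
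$$h(y)=\frac1{my^\alpha}\int_0^yz^\alpha g(z)\,dz,\qquad f(y,\sigma)=\mathbf 1\{\sigma\ge y\}-S(y)-(\sigma-\gamma)h(y).$$
The process $W$ of Theorem 5 has covariance
$$\mathbb E\,W(t)W(t')=\int_0^\infty\mathbb E\Big[f\big((cr/t)^{1/\alpha},\sigma\big)f\big((cr/t')^{1/\alpha},\sigma\big)\Big]dr.\tag{10}$$

A functional limit at the scale $n^{1/(\alpha+2)}$ appears in [W2]. Lemma 4 needs a quantitative statement at all scales, which we now prove.

Write $U\prec V$, or $U=O_\prec(V)$, if for all $\varepsilon,p>0$ we have $P(|U|>n^\varepsilon V)\le n^{-p}$ for large $n$, uniformly in all indices. Such bounds survive polynomially many union bounds.

**Lemma 5.** The graph can be coupled with i.i.d. copies $\sigma_1,\dots,\sigma_n$ of $\sigma$ so that the following holds. For integers $m<x\le n^2$, with $k=k(x)$ and $y_i=x(i/n)^{1/\alpha}$,
$$N(x)-n\bar F(x)-\sum_{i\le n}f(y_i,\sigma_i)\prec1+k^{1/4}+k^{1/2}x^{-1/4}.$$

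*Proof.* We use the Pólya urn representation ([BBCS]; [H, Theorem 5.10] for all $\delta>-m$). Let $\psi_1=1$, and let $\psi_i\sim\mathrm{Beta}(\gamma,\,m\alpha i-3m-\delta)$, $i\ge2$, be independent. Given these, all edges are independent, and each edge of vertex $v+1$ ends at $i\le v$ with probability $\psi_iP_{i,v}$, where $P_{i,v}=\prod_{l=i+1}^v(1-\psi_l)$.

For large $i$, the density of $m\alpha i\psi_i$ is $g(z)(1+O((1+z^2)/i))$ on $z\le\sqrt i$. So we can choose independent pairs $(\psi_i,\sigma_i)$ with $P(m\alpha i\psi_i\ne\sigma_i)\le C/i$. The number of mismatches is $\prec1$, and $\sigma_i,\ i\psi_i\prec1$. By Bernstein's inequality,
$$\eta_i:=\sum_{l=i+1}^n\frac{\sigma_l-\gamma}{m\alpha l}\prec i^{-1/2}.$$

*Step 1: conditional means.* Fix a small $\varepsilon>0$ and let $n^\varepsilon<i<n$. Given the pairs, $X_i-m$ is a sum of independent Bernoulli variables with parameters at most $\psi_i$. Its mean is $m\alpha i\psi_i\,r_i$, where $r_i=(\alpha i)^{-1}\sum_{v=i}^{n-1}P_{i,v}$.

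Since $\gamma/(m\alpha)=1-1/\alpha$,
$$P_{i,v}=(i/v)^{1-1/\alpha}\exp\big(-\eta_i+\eta_v+O_\prec(1/i)\big).$$
Put $\bar r_i=(n/i)^{1/\alpha}-1$. Summing over $v$, and using $\eta_v\prec i^{-1/2}(i/v)^{1/(2\alpha)}$, gives
$$\log(r_i/\bar r_i)=-\eta_i+O_\prec\big(i^{-1}+i^{-1/2}(i/n)^{1/(2\alpha)}\big).\tag{11}$$

Let $\Gamma_x$ be an independent Gamma$(x-m,1)$ variable. Put
$$\Phi(\lambda)=P(\mathrm{Poi}(\lambda)\ge x-m)=P(\Gamma_x\le\lambda),\qquad\Psi(r)=\mathbb E\Phi(\sigma r)=\mathbb ES(\Gamma_x/r).$$

*Step 2: truncation.* Let $\mathcal I=\{i:n^\varepsilon<i<n,\ i\le kn^\varepsilon\}$. If $n^\varepsilon<i<n$ and $i>kn^\varepsilon$, then $x\ge y_i\ge(cn^\varepsilon)^{1/\alpha}$, and the conditional mean of $X_i-m$ is $\prec x/y_i$. By Chernoff bounds, $P(X_i\ge x)$, $\Psi(\bar r_i)$, $S(y_i)$ and $y_ig(y_i)$ are then smaller than any power of $1/n$. So indices outside $\mathcal I$ contribute $O_\prec(n^\varepsilon)$ to both sides of (14) below.

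For $i\in\mathcal I$ we have $(i/n)^{1/\alpha}\le Cn^\varepsilon/x$ and $\bar r_iy_i/x=1-(i/n)^{1/\alpha}$. Also $\mathbb E|\log(\Gamma_x/x)|\le Cx^{-1/2}$. Hence
$$\mathbb E\min\big(1,|\log(\Gamma_x/(\bar r_iy_i))|\big)\le Cn^\varepsilon x^{-1/2}.\tag{12}$$

*Step 3: a martingale.* Put $J_i=\mathbf 1\{\sigma_i\ge y_i\}$ and $\xi_i=\Phi(\sigma_ir_i)-J_i$. Reveal the pairs in decreasing order of $i$, so that $r_i$ is predictable. The conditional mean of $\xi_i$ is $\Psi(r_i)-S(y_i)$.

The conditional mean of $|\xi_i|$ is the probability that $\sigma$ lies between $y_i$ and $\Gamma_x/r_i$. Since $\log\sigma$ has a bounded density, (11) and (12) show that this is $\prec i^{-1/2}+n^\varepsilon x^{-1/2}$. Its sum over $\mathcal I$ is therefore $\prec V$, where
$$V=1+n^{2\varepsilon}(k^{1/2}+kx^{-1/2}).$$
As $|\xi_i|\le1$, Freedman's martingale inequality [F] gives
$$\sum_{\mathcal I}|\xi_i|\prec V,\qquad\sum_{\mathcal I}\big(\xi_i-\Psi(r_i)+S(y_i)\big)\prec V^{1/2}.\tag{13}$$

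*Step 4: the edges.* Let $\pi_i$ be the probability that $X_i\ge x$, given all the pairs. A sum of independent Bernoulli variables is within its largest parameter, in total variation, of the Poisson law with the same mean [BH]. Counting mismatches, we get $\sum_{\mathcal I}|\pi_i-\Phi(\sigma_ir_i)|\prec1$. By (13),
$$\sum_{\mathcal I}\pi_i(1-\pi_i)\le\sum_{\mathcal I}|\pi_i-J_i|\prec V.$$
Given the pairs, the indicators $\mathbf 1\{X_i\ge x\}$ are increasing functions of distinct occupancy numbers for independently thrown balls. They are thus negatively associated [DR], and Bernstein's inequality applies to them:
$$\sum_{\mathcal I}\big(\mathbf 1\{X_i\ge x\}-\pi_i\big)\prec V^{1/2}.$$

*Step 5: linearisation.* The function $z\mapsto S(e^z)$ has bounded first and second derivatives. Taylor expansion in $\log r$, with (11) and (12), gives for $i\in\mathcal I$
$$\Psi(r_i)=\Psi(\bar r_i)-\eta_iy_ig(y_i)+O_\prec\big(i^{-1}+n^\varepsilon i^{-1/2}x^{-1/2}\big).$$
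Combining Steps 2–5,
$$N(x)=\sum_{i\le n}\big[\Psi(\bar r_i)+J_i-S(y_i)-\eta_iy_ig(y_i)\big]+O_\prec\big(n^{2\varepsilon}(1+k^{1/4}+k^{1/2}x^{-1/4})\big).\tag{14}$$

*Step 6: evaluating the sums.* Consider a birth process started at $m$, with rate $d+\delta$ in state $d$. Its increment at time $s$ has the law $\mathrm{Poi}(\sigma(e^s-1))$. So $\int_0^1\Psi(q^{-1/\alpha}-1)\,dq$ is the probability that it reaches $x$ before an independent exponential time of rate $\alpha$. That probability is the product (2). By monotonicity, $\sum_i\Psi(\bar r_i)=n\bar F(x)+O(1)$.

Since $yg(y)$ is bounded and unimodal, comparison with an integral gives
$$\frac1{m\alpha l}\sum_{i<l}y_ig(y_i)=h(y_l)+O(1/l).$$
Hence $\sum_i\eta_iy_ig(y_i)=\sum_l(\sigma_l-\gamma)h(y_l)+O_\prec(1)$. Substitute both identities into (14). Since $\varepsilon$ is arbitrary, the lemma follows. $\square$

**Proof of Theorem 5.** We check the ingredients listed at the end of Section 4.

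*Condition (SO).* For integer $x$, put $z=x+\delta+(\alpha-1)/2$ and $z'=x-1/2$. The Stirling and Euler–Maclaurin expansions give
$$\bar F(x)=cz^{-\alpha}\Big(1+\frac{\alpha^3-\alpha}{24z^2}+O(z^{-4})\Big),\qquad Q_\alpha(x)=z'^{-\alpha}\Big(1-\frac{\alpha^2+\alpha}{24z'^2}+O(z'^{-4})\Big).$$
So $\varphi(x)\sim-\alpha(\delta+\alpha/2)/x$ unless $\delta+\alpha/2=0$, that is, unless $\delta=-2m/(2m+1)$. In that case $\varphi(x)\sim\alpha^2(\alpha+1)/(24x^2)$. This gives the two stated rates.

*Conditions (P1) and (P3).* For $x>m$ take $\ell_i(x)=f(\lceil x\rceil(i/n)^{1/\alpha},\sigma_i)$, and otherwise take $\ell_i(x)=0$. Lemma 5 gives (P3) with $C_0=2$. The bound $\mathbb E|f(y,\sigma)|^p\le C\min(1,y^{-2\alpha})$ for $p=2,3$ gives (P1).

*Convergence in (P2).* Rounding is a deterministic time change tending uniformly to the identity, so we may ignore it. With $k=k(v)$, the summands are $k^{-1/2}f((ci/(kt))^{1/\alpha},\sigma_i)$. Riemann sums give the covariance (10), and Lyapunov's theorem gives finite-dimensional convergence. We prove tightness for the two parts of $f$ separately.

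The indicator part is the centred counting process of the independent continuous variables $U_i=ci/(k\sigma_i^\alpha)$. They satisfy $\sum_iP(s<U_i\le t)\le k(t-s)+1$. Intervals give bracketing numbers $O(\varepsilon^{-2})$, so the bracketing central limit theorem [VW, Theorem 2.11.9] gives asymptotic equicontinuity.

For the other part, $|yh'(y)|\le C\min(1,y^{-\alpha})$. Its derivative in $t$ therefore has $L^2$ norm at most $Ct^{-1/2}$. Its increments have variance at most $C(\sqrt t-\sqrt s)^2$, and Kolmogorov's criterion applies in the variable $\sqrt t$.

The limit $W$ is continuous with variance proportional to $t$, so it lies in every $\mathbb B_L$.

*Nondegeneracy.* Suppose $\int W\,d\nu$ has variance zero. By (10), $\int f((cr/t)^{1/\alpha},\sigma)\,\nu(dt)=0$ for almost every $(r,\sigma)$. For almost every $r$, the function $\sigma\mapsto\nu([cr\sigma^{-\alpha},L])$ is then almost everywhere equal to an affine function. It vanishes for small $\sigma$, so it vanishes almost everywhere. Hence $\nu=0$.

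*Consistency.* Lemma 5 and Bernstein's inequality give $\tilde N(x)\prec1+\sqrt{k(x)}$. Lemma 3 gives $D(\hat u)=O_P(k_n^{-1/2})$. So Lemma 2 applies with $K_n=k_n^{1/5}$.

*The Cameron–Martin property.* Since $\alpha>1$, the functions $1,\sigma,\sigma^\alpha$ are linearly independent. Choose a bounded $\chi$ supported in $[1,2]$ with $\mathbb E\chi(\sigma)=\mathbb E[\sigma\chi(\sigma)]=0$ and $\mathbb E[\sigma^\alpha\chi(\sigma)]=c$. By (10), the Cameron–Martin space on $(0,L]$ contains
$$t\mapsto\int_0^{2^\alpha L/c}(1+\log r)\,\mathbb E\big[\chi(\sigma)f((cr/t)^{1/\alpha},\sigma)\big]dr=\mathbb E\Big[\chi(\sigma)\frac{t\sigma^\alpha}c\log\frac{t\sigma^\alpha}c\Big]=t\log t+c_1t .$$
The argument of Section 4.4 now applies. $\square$
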